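\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin = 2cm]{geometry}
\usepackage[colorlinks, linkcolor = blue, urlcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\coker}{\operatorname{coker}}

\title{Koszul homology and category $\calO$ for Takiff Lie algebras}
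\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chaffe's formula for the composition multiplicities of Verma modules over the Takiff Lie algebra $\g \otimes \C[\epsilon]/(\epsilon^2)$, where $\g$ is complex reductive. The earlier proofs reach a Levi subalgebra by means of twisting functors, parabolic induction and a description of the centre of the enveloping algebra. We reach it in one step, by taking the homology of an abelian subalgebra that it normalises. This homology is concentrated in the middle degree and sends simple modules to simple modules, so the formula follows from an Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Category $\calO$}

Let $\g = \n^- \oplus \h \oplus \n$ be the Lie algebra of a connected reductive group $G$ over $\C$, with roots $\Phi$, positive roots $\Phi^+$ and Weyl group $W$. The Verma modules $M_\lambda(\g)$ and their simple quotients $L_\lambda(\g)$ belong to the BGG category $\calO$, where the multiplicities $[M_\lambda(\g) : L_{\lambda'}(\g)]$ are known in terms of Kazhdan--Lusztig polynomials (see \cite{H, HTT}).

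This paper concerns the same multiplicities for the Takiff Lie algebra of $\g$. Wilson \cite{W} determined when its Verma modules are simple, and Mazorchuk and S\"oderberg \cite{MS} studied its category $\calO$ for $\g = \mathfrak{sl}_2$. Chaffe \cite{Ch} found the multiplicities for all $\g$, and Chaffe and Topley \cite{CT} extended his method to truncated current algebras. More recently Chen, Huang and Zhou \cite{CHZ} gave a simplicity criterion for modules induced from characters of parabolic subalgebras of truncated current algebras, which yields the characters of a large class of simple modules. Our purpose is to give a short and elementary proof of Chaffe's theorem.

\subsection{Takiff Lie algebras and the category $\calO_\epsilon$}

We follow the notation of \cite{Ch}. The Takiff Lie algebra is $\g_\epsilon = \g \otimes \C[\epsilon]/(\epsilon^2)$. For $x \in \g$ put $x = x \otimes 1$ and $\ov{x} = x \otimes \epsilon$, and for a subspace $\mathfrak{a} \subseteq \g$ put $\ov{\mathfrak{a}} = \mathfrak{a} \otimes \epsilon$ and $\mathfrak{a}_\epsilon = \mathfrak{a} \oplus \ov{\mathfrak{a}}$. Thus $\ov{\g}$ is an abelian ideal.

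A \emph{highest weight vector} of weight $(\lambda, \mu) \in \h^* \oplus \h^*$ is a non-zero vector $v$ with $\n_\epsilon v = 0$, $hv = \lambda(h)v$ and $\ov{h}v = \mu(h)v$ for all $h \in \h$. The Verma module $M_{\lambda, \mu}$ is the universal module generated by such a vector, and $L_{\lambda, \mu}$ is its unique simple quotient. Both lie in the category $\calO_\epsilon$ of finitely generated, $\h$-semisimple $\g_\epsilon$-modules that are locally finite over $\n_\epsilon$ and $\ov{\h}$. Since $M_{\lambda, \mu}$ need not have finite length, its composition multiplicities are defined through characters, as recalled in \S\ref{ss:defmult}.

\subsection{Composition multiplicities of Verma modules}

Write $h_\alpha$ for the coroot of $\alpha \in \Phi$. For $\mu \in \h^*$ put
\[
\Phi_\mu = \{\alpha \in \Phi : \mu(h_\alpha) = 0\}, \qquad \Phi_\mu^+ = \Phi_\mu \cap \Phi^+, \qquad \g^\mu = \h \oplus \bigoplus_{\alpha \in \Phi_\mu} \g_\alpha.
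\]
We extend $\mu$ by zero on $\n^- \oplus \n$, so that $\g^\mu$ is its coadjoint centraliser. Highest weights for $\g^\mu$ are always taken with respect to $\Phi_\mu^+$. Let $p_\mu$ be Kostant's partition function for $\g^\mu$, so $p_\mu(\chi)$ counts the ways to write $-\chi$ as a $\Z_{\geq 0}$-combination of $\Phi_\mu^+$. Let $\rho$ and $\rho_\mu$ be the half sums of $\Phi^+$ and $\Phi_\mu^+$, and put $w \bullet_2 \lambda = w(\lambda + 2\rho) - 2\rho$.

\begin{theorem}[{Chaffe \cite[Theorem 1.1]{Ch}}]
\label{thm:main}
Let $\lambda, \lambda', \mu, \mu' \in \h^*$. Among the elements $w \in W$ for which $\g^{w(\mu)}$ is the Levi factor of a parabolic subalgebra containing $\h \oplus \n$, choose one of minimal length. Then
\[
[M_{\lambda, \mu} : L_{\lambda', \mu'}] = \delta_{\mu \mu'} \sum_{\chi \in \Z\Phi} p_{w(\mu)}(\chi) \, [M_{w \bullet_2 \lambda + \chi}(\g^{w(\mu)}) : L_{w \bullet_2 \lambda'}(\g^{w(\mu)})].
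\]
The sum has only finitely many non-zero terms, so every multiplicity is finite.
\end{theorem}

In the arXiv version of \cite{Ch} the partition function is written $p$, with no root system specified. It must be read as that of $\g^{w(\mu)}$, which is what the argument there produces. Indeed, for $\g = \mathfrak{sl}_2$ and $\mu \neq 0$ the module $M_{\lambda, \mu}$ is simple, whereas the partition function of $\g$ would give it infinitely many composition factors.

\subsection{Koszul homology}

The proofs in \cite{Ch, CT} rest on two equivalences of categories. Twisting functors, built from an Ore localisation of $U(\g_\epsilon)$, move $\g^\mu$ into standard position one simple reflection at a time. Parabolic induction is then shown to be an equivalence by computing the action of generators of the centre of $U(\g_\epsilon)$. We neither use nor reprove these equivalences.

Our starting point is that $\g^\mu$ has a $\g^\mu$-stable complement $\m$ in $\g$ whatever its position, and that $\ov{\m}$ is an abelian subalgebra of $\g_\epsilon$. Its homology is therefore computed by a Koszul complex, on which $\g^\mu_\epsilon$ acts.

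\begin{theorem}
\label{thm:koszul}
Let $\lambda, \mu \in \h^*$, and put $\m = \bigoplus_{\alpha \in \Phi \setminus \Phi_\mu} \g_\alpha$ and $\sigma_\mu = 2\rho - 2\rho_\mu$. Then $H_i(\ov{\m}, L_{\lambda, \mu})$ vanishes except in degree $i = \frac{1}{2} \dim \m$, where it is isomorphic to $L_{\lambda + \sigma_\mu}(\g^\mu)$ as a $\g^\mu$-module. Consequently
\begin{equation}
\label{eq:simplechar}
\ch L_{\lambda + \sigma_\mu}(\g^\mu) = \ee^{\sigma_\mu} \prod_{\alpha \in \Phi^+ \setminus \Phi_\mu} (1 - \ee^{-\alpha})^2 \cdot \ch L_{\lambda, \mu}.
\end{equation}
\end{theorem}

Comparing characters then gives a formula for the multiplicities that involves no Weyl group element (Corollary \ref{cor:mult}), and Theorem \ref{thm:main} is a restatement of it. Apart from standard facts on root systems and highest weight modules, the proof uses only the PBW theorem, Cramer's rule and long exact sequences in homology.

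Several of the ideas are borrowed. Passing to the centraliser of a character of an abelian ideal is Mackey's little group method, developed for Lie algebras by Blattner \cite{B}. Lemma \ref{lem:weyl} is the Weyl algebra computation behind Kashiwara's equivalence \cite[\S1.6]{HTT}. Proving simplicity from exactness, the image of a Verma module and duality is a pattern familiar from Arakawa's work on Drinfeld--Sokolov reduction \cite{A}. The expansion into ordinary Verma characters in \S\ref{ss:compute} is taken from \cite[\S6.2]{Ch}. To our knowledge, the use of $H_*(\ov{\m}, -)$ for this problem is new.

\subsection{Structure of the paper}

Notation is fixed in \S\ref{s:prelim}, and \S\ref{s:hw} contains the elementary facts we need on highest weight modules. Theorem \ref{thm:koszul} is proved in \S\ref{s:koszul}, and Theorem \ref{thm:main} is deduced from it in \S\ref{s:mult}.

\section{Preliminaries}
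\label{s:prelim}

\subsection{Notation and conventions}

The ground field is $\C$. Choose root vectors $e_\alpha \in \g_\alpha$ with $[e_\alpha, e_{-\alpha}] = h_\alpha$, together with an anti-involution $\tau$ of $\g$ that fixes $\h$ pointwise and sends $e_\alpha$ to $e_{-\alpha}$. We extend $\tau$ to $\g_\epsilon$ by $\tau(\ov{x}) = \ov{\tau(x)}$, and then to $U(\g_\epsilon)$.

Weights are taken with respect to $\h$, and $\nu \leq \lambda$ means $\lambda - \nu \in \Z_{\geq 0}\Phi^+$. A set of weights is \emph{bounded above} if it lies in a finite union of sets $\{\nu : \nu \leq \lambda\}$. Characters $\ch M = \sum_\nu (\dim M^\nu) \ee^\nu$ belong to the ring of formal sums whose support is bounded above.

\subsection{Centralisers}

From now on fix $\mu \in \h^*$, and write
\[
\lv = \g^\mu, \qquad \Psi = \Phi \setminus \Phi_\mu, \qquad \Psi^\pm = \Psi \cap \pm\Phi^+, \qquad r = |\Psi^+|, \qquad \sigma = \sigma_\mu = \sum_{\alpha \in \Psi^+} \alpha.
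\]
Let $\m^\pm$ be the span of the $e_\alpha$ with $\alpha \in \Psi^\pm$, so that $\m = \m^- \oplus \m^+$ has dimension $2r$. Put $\n_\lv = \n \cap \lv$ and $\n_\lv^- = \n^- \cap \lv$. The sum of a root in $\Phi_\mu$ and a root in $\Psi$ is never zero and never lies in $\Phi_\mu$. Hence $[\lv, \m] \subseteq \m$ and $[\n_\lv, \m^+] \subseteq \m^+$.

We write $M_{\lambda, \mu}(\lv)$ and $L_{\lambda, \mu}(\lv)$ for the Verma module and the simple module of $\lv_\epsilon$. Since $\mu$ vanishes on $[\lv, \lv]$, we can make $L_\lambda(\lv)$ into an $\lv_\epsilon$-module by letting each $\ov{x}$ act by the scalar $\mu(x)$. The result is simple of highest weight $(\lambda, \mu)$, so
\begin{equation}
\label{eq:levisimple}
L_{\lambda, \mu}(\lv) \cong L_\lambda(\lv) \quad \text{as $\lv$-modules.}
\end{equation}

\section{Highest weight modules}
\label{s:hw}

By the PBW theorem, $M_{\lambda, \mu}$ is free of rank one over $U(\n^-_\epsilon)$, and so
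\begin{equation}
\label{eq:vermachar}
\ch M_{\lambda, \mu} = \ee^\lambda \prod_{\alpha \in \Phi^+} (1 - \ee^{-\alpha})^{-2}.
\end{equation}

\begin{definition}
Let $\calC^\mu$ be the category of $\h$-semisimple $\g_\epsilon$-modules that have finite dimensional weight spaces, whose weights are bounded above, and on which $\ov{h} - \mu(h)$ is locally nilpotent for every $h \in \h$.
\end{definition}

On a module in $\calC^\mu$, any linear operator whose weight is a positive root is locally nilpotent.

\begin{lemma}
\label{lem:block}
Every subquotient of $M_{\lambda, \mu}$ lies in $\calC^\mu$.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight generator. For $u \in U(\g_\epsilon)$ we have $(\ov{h} - \mu(h))^k uv = (\ad \ov{h})^k(u) v$. This vanishes for large $k$, because the derivation $\ad \ov{h}$ has square zero on $\g_\epsilon$. The conditions on weights follow from \eqref{eq:vermachar}, and all the conditions pass to subquotients.
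\end{proof}

A bilinear form on a $\g_\epsilon$-module is \emph{contravariant} if $\langle ym, m' \rangle = \langle m, \tau(y)m' \rangle$ for all $y \in \g_\epsilon$. Distinct weight spaces are then orthogonal. The following is Shapovalov's standard criterion, which we use both for $\g_\epsilon$ and for $\lv_\epsilon$.

\begin{lemma}
\label{lem:form}
A module generated by a highest weight vector $v$ is simple if and only if it has a non-degenerate contravariant form.
\end{lemma}

\begin{proof}
Write $U = U(\g_\epsilon)$, and let $c(u)$ be the coefficient of $v$ in the weight decomposition of $uv$. The functional $c$ vanishes on $\n_\epsilon^- U + U \n_\epsilon$, which is a $\tau$-stable complement to $U(\h_\epsilon)$, and $\tau$ is the identity on $U(\h_\epsilon)$. So $c \circ \tau = c$, and
\[
\langle uv, u'v \rangle = c(\tau(u)u') = c(\tau(u')u)
\]
is a well defined contravariant form. Its radical is a submodule not containing $v$, so it is zero if the module is simple.

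Conversely, suppose there is a non-degenerate contravariant form. A proper submodule $N$ has no non-zero vector of the same weight as $v$. Hence $\langle uv, N \rangle = \langle v, \tau(u)N \rangle = 0$ for all $u \in U$, and $N = 0$.
\end{proof}

\section{Koszul Homology}
\label{s:koszul}

\subsection{Definition of the functor}

Let $\Lambda = \bigoplus_{i = 0}^{2r} \Lambda^i$ be the exterior algebra of $\ov{\m}$. For $\alpha \in \Psi$, let $\iota_\alpha$ be its odd derivation with $\iota_\alpha(\ov{e}_\beta) = \delta_{\alpha\beta}$. As $\ov{\m}$ is abelian, $H_*(\ov{\m}, M)$ is the homology of the Koszul complex
\[
C_i(M) = \Lambda^i \otimes M, \qquad d = \sum_{\alpha \in \Psi} \iota_\alpha \otimes \ov{e}_\alpha.
\]
The adjoint action makes $\Lambda$ an $\lv_\epsilon$-module on which $\ov{\lv}$ acts by zero, and we give $C_i(M)$ the tensor product action. This commutes with $d$, because the action map $\ov{\m} \otimes M \to M$ is $\lv_\epsilon$-equivariant. We thus have a functor from $\calC^\mu$ to $\lv_\epsilon$-modules,
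\[
F(M) = H_r(\ov{\m}, M).
\]

\subsection{Exactness}

We show that the other homology groups vanish. The reason is that the operators $\ov{e}_\alpha$ with $\alpha \in \Psi$ behave like coordinates that admit partial derivatives.

\begin{lemma}
\label{lem:derivatives}
Let $M \in \calC^\mu$. For each $\alpha \in \Psi$ there is a linear operator $\partial_\alpha$ on $M$, of weight $-\alpha$, such that $[\partial_\alpha, \ov{e}_\beta] = \delta_{\alpha\beta}$ for all $\beta \in \Psi$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix over the commutative algebra $S(\ov{\g})$ with entries $A_{\gamma\beta} = [e_{-\gamma}, \ov{e}_\beta]$, for $\gamma, \beta \in \Psi$. The entry $A_{\gamma\beta}$ has weight $\beta - \gamma$, so $\det A$ has weight zero.

Let $J \subseteq S(\ov{\g})$ be the ideal generated by $\ov{\n}$ and the elements $\ov{h} - \mu(h)$. These generators are locally nilpotent on $M$, so by commutativity every element of $J$ is too. If $\beta \neq \gamma$ and the height of $\beta$ is at least that of $\gamma$, then $A_{\gamma\beta} \in \ov{\n}$. So when $\Psi$ is ordered by height, $A$ is triangular modulo $J$, with diagonal entries $-\mu(h_\beta) \neq 0$. Therefore $\det A$ acts on $M$ as a non-zero scalar plus a locally nilpotent operator, and this action is invertible.

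By Cramer's rule, $A$ has an inverse $B$ whose entries are operators on $M$ commuting with $\ov{\g}$, and $B_{\alpha\gamma}$ has weight $\gamma - \alpha$. Put $\partial_\alpha = \sum_{\gamma \in \Psi} B_{\alpha\gamma} e_{-\gamma}$. Then $[\partial_\alpha, \ov{e}_\beta] = \sum_\gamma B_{\alpha\gamma} A_{\gamma\beta} = \delta_{\alpha\beta}$.
\end{proof}

\begin{lemma}
\label{lem:weyl}
Let $x$ and $\partial$ be linear operators on a vector space $V$ with $[\partial, x] = 1$.
\begin{enumerate}
\item[(a)] If $\partial$ is locally nilpotent, then $x$ is injective.
\item[(b)] If $x$ is locally nilpotent, then $x$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $xv = 0$. If $\partial^k v = 0$ with $k \geq 1$, then $k\partial^{k-1}v = [\partial^k, x]v = 0$. Descending on $k$ gives $v = 0$.

(b) We show by induction on $k \geq 0$ that $\ker x^k \subseteq xV$. If $x^k v = 0$ with $k \geq 1$, then $[\partial, x^k] = kx^{k-1}$ gives $x^{k-1}(kv + x\partial v) = 0$. By induction $kv + x\partial v \in xV$, so $v \in xV$.
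\end{proof}

\begin{lemma}
\label{lem:vanishing}
If $M \in \calC^\mu$, then $H_i(\ov{\m}, M) = 0$ for $i \neq r$. Hence $F$ is exact, and
\begin{equation}
\label{eq:euler}
\ch F(M) = P \cdot \ch M, \qquad \text{where } P = \ee^\sigma \prod_{\alpha \in \Psi^+} (1 - \ee^{-\alpha})^2.
\end{equation}
\end{lemma}

\begin{proof}
For $S \subseteq \Psi$, let $K(S)$ be the Koszul complex of $M$ on the operators $\ov{e}_\alpha$ with $\alpha \in S$, and let $H_i(S)$ be its homology. We show by induction on $|S|$ that $H_i(S) = 0$ for $i \neq |S \cap \Psi^+|$. This is clear for $S = \emptyset$.

Let $\beta \in \Psi \setminus S$. The operators $\ov{e}_\beta$ and $\partial_\beta$ on $M$ commute with $\ov{e}_\alpha$ for every $\alpha \in S$. They therefore act on $K(S)$ and on its homology, and still satisfy $[\partial_\beta, \ov{e}_\beta] = 1$. The complex $K(S \cup \{\beta\})$ is the mapping cone of $\ov{e}_\beta$ on $K(S)$, so there are exact sequences
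\[
0 \to \coker\bigl(\ov{e}_\beta |_{H_i(S)}\bigr) \to H_i(S \cup \{\beta\}) \to \ker\bigl(\ov{e}_\beta |_{H_{i-1}(S)}\bigr) \to 0.
\]
We apply Lemma \ref{lem:weyl}. If $\beta$ is negative, then $\partial_\beta$ has positive weight and is locally nilpotent, so the kernels vanish and the homology stays in the same degree. If $\beta$ is positive, then $\ov{e}_\beta$ is locally nilpotent, so the cokernels vanish and the homology moves up one degree. This completes the induction, and the case $S = \Psi$ is the first assertion.

Exactness of $F$ now follows from the long exact sequence in homology. Taking the Euler characteristic in each weight gives $(-1)^r \ch F(M) = \prod_{\alpha \in \Psi} (1 - \ee^\alpha) \cdot \ch M$. This is \eqref{eq:euler}, since $(1 - \ee^\alpha)(1 - \ee^{-\alpha}) = -\ee^\alpha (1 - \ee^{-\alpha})^2$.
\end{proof}

\subsection{Verma modules and simple modules}

\begin{lemma}
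\label{lem:verma}
For every $\lambda \in \h^*$ we have $F(M_{\lambda, \mu}) \cong M_{\lambda + \sigma, \mu}(\lv)$.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight generator of $M = M_{\lambda, \mu}$, and let $\omega \in \Lambda^r$ be the wedge product of the $\ov{e}_\alpha$ with $\alpha \in \Psi^+$. Then $\omega$ has weight $\sigma$, and it is killed by $\n_\lv$, which acts nilpotently on $\ov{\m}^+$. So $z = \omega \otimes v$ is a highest weight vector for $\lv_\epsilon$ of weight $(\lambda + \sigma, \mu)$. It is a cycle because $\ov{\m}^+ v = 0$, and so it defines a homomorphism $M_{\lambda + \sigma, \mu}(\lv) \to F(M)$. The two sides have the same character by \eqref{eq:vermachar} and \eqref{eq:euler}. It therefore suffices to prove injectivity, that is, to show that $uz$ is not a boundary when $u \in U((\n_\lv^-)_\epsilon)$ is non-zero.

Expand elements of $C_r(M)$ in the basis of $\Lambda^r$ formed by wedge products of the $\ov{e}_\alpha$, and consider the coefficient of $\omega$. For a boundary this coefficient lies in $\ov{\m}^- M$, since only the terms $d(\ov{e}_\beta \wedge \omega \otimes m)$ with $\beta \in \Psi^-$ contribute to it. For $uz$ the coefficient is $uv$, since $\n_\lv^-$ lowers weights in $\Lambda$ and $\ov{\lv}$ kills $\Lambda$.

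Finally, order a basis of $\n^-_\epsilon$ with $\ov{\m}^-$ first, then $\m^-$, then $(\n_\lv^-)_\epsilon$. The PBW monomials applied to $v$ form a basis of $M$, and $\ov{\m}^- M$ is spanned by those with a factor from $\ov{\m}^-$. The vector $uv$ is a non-zero combination of the others, so $uv \notin \ov{\m}^- M$.
\end{proof}

The next lemma is the self-duality of the Koszul complex, applied in the middle degree.

\begin{lemma}
\label{lem:duality}
If $M \in \calC^\mu$ has a non-degenerate contravariant form, then so does the $\lv_\epsilon$-module $F(M)$.
\end{lemma}

\begin{proof}
Let $\theta$ be the algebra automorphism of $\Lambda$ with $\theta(\ov{e}_\alpha) = \ov{e}_{-\alpha}$. Checking on generators gives
\[
\iota_\alpha \theta(b) = \theta(\iota_{-\alpha} b), \qquad y \cdot \theta(b) = -\theta(\tau(y) \cdot b) \qquad (b \in \Lambda, \ y \in \lv_\epsilon).
\]
Identify $\Lambda^{2r}$ with $\C$, and define a perfect pairing of $\Lambda^i$ with $\Lambda^{2r-i}$ by $\langle a, b \rangle = a \wedge \theta(b)$. The line $\Lambda^{2r}$ has weight zero, so $\lv_\epsilon$ acts trivially on it. Hence
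\[
\langle y \cdot a, b \rangle = -a \wedge (y \cdot \theta(b)) = \langle a, \tau(y) \cdot b \rangle,
\]
and the pairing is contravariant. If instead $a \in \Lambda^i$ and $b \in \Lambda^{2r+1-i}$, then applying $\iota_\alpha$ to the identity $a \wedge \theta(b) = 0$ gives $\langle \iota_\alpha a, b \rangle = (-1)^{i+1} \langle a, \iota_{-\alpha} b \rangle$.

Now pair $C_i(M)$ with $C_{2r-i}(M)$ by $\langle a \otimes m, b \otimes m' \rangle = \langle a, b \rangle \langle m, m' \rangle$. This is contravariant for $\lv_\epsilon$, and it is perfect on the weight spaces, which are finite dimensional. Since $\langle \ov{e}_\alpha m, m' \rangle = \langle m, \ov{e}_{-\alpha} m' \rangle$ and $\Psi = -\Psi$, we have
\[
\langle dc, c' \rangle = (-1)^{i+1} \langle c, dc' \rangle \qquad (c \in C_i(M), \ c' \in C_{2r+1-i}(M)).
\]
The cases $i = r$ and $i = r+1$ show that, in each weight space of $C_r(M)$, the cycles and the boundaries are each other's orthogonal complements on both sides. The form therefore descends to a non-degenerate form on $F(M)$.
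\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
Lemmas \ref{lem:block} and \ref{lem:vanishing} give the vanishing statement. By exactness and Lemma \ref{lem:verma}, $F(L_{\lambda, \mu})$ is a quotient of $M_{\lambda + \sigma, \mu}(\lv)$, and it is non-zero by \eqref{eq:euler}. It has a non-degenerate contravariant form by Lemmas \ref{lem:form} and \ref{lem:duality}, so it is simple by Lemma \ref{lem:form} for $\lv_\epsilon$. Thus $F(L_{\lambda, \mu}) \cong L_{\lambda + \sigma, \mu}(\lv)$. The remaining assertions follow from \eqref{eq:levisimple} and \eqref{eq:euler}.
\end{proof}

\section{Composition Multiplicities}
\label{s:mult}

\subsection{Definition of composition multiplicity}
\label{ss:defmult}

The character of $L_{\lambda', \mu}$ is $\ee^{\lambda'}$ plus terms of lower weight. So for $M \in \calC^\mu$ there is a unique expansion, with support bounded above,
\begin{equation}
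\label{eq:defmult}
\ch M = \sum_{\lambda' \in \h^*} [M : L_{\lambda', \mu}] \, \ch L_{\lambda', \mu}.
\end{equation}
This is the definition of the multiplicities used in \cite[\S6.1]{Ch}. For $\mu' \neq \mu$ we have $[M : L_{\lambda', \mu'}] = 0$, as $L_{\lambda', \mu'}$ does not lie in $\calC^\mu$ and so is not a subquotient of $M$. In any descending filtration of $M$ with simple sections and zero intersection, the characters of the sections add up to $\ch M$, so these numbers count the sections.

\subsection{Computation of composition multiplicities for Verma modules}
\label{ss:compute}

\begin{corollary}
\label{cor:mult}
For all $\lambda, \lambda', \mu, \mu' \in \h^*$,
\begin{equation}
\label{eq:mult}
[M_{\lambda, \mu} : L_{\lambda', \mu'}] = \delta_{\mu\mu'} \sum_{\chi \in \Z\Phi} p_\mu(\chi) \, [M_{\lambda + \sigma_\mu + \chi}(\g^\mu) : L_{\lambda' + \sigma_\mu}(\g^\mu)],
\end{equation}
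and only finitely many terms are non-zero.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:block} we may assume $\mu' = \mu$. Take $M = M_{\lambda, \mu}$ in \eqref{eq:defmult} and multiply by $P$. By \eqref{eq:simplechar} and \eqref{eq:vermachar},
\[
\sum_{\lambda'} [M_{\lambda, \mu} : L_{\lambda', \mu}] \, \ch L_{\lambda' + \sigma}(\lv) = \ee^{\lambda + \sigma} \prod_{\alpha \in \Phi_\mu^+} (1 - \ee^{-\alpha})^{-2} = \sum_{\chi} p_\mu(\chi) \, \ch M_{\lambda + \sigma + \chi}(\lv).
\]
Expand the right side in characters of simple $\lv$-modules and compare the coefficients of $\ch L_{\lambda' + \sigma}(\lv)$. A term of \eqref{eq:mult} can be non-zero only if $\lambda' - \lambda \leq \chi \leq 0$, which leaves finitely many $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\nu = w(\mu)$, so that $w(\Phi_\mu) = \Phi_\nu$. Recall that a positive root $\beta$ with $w(\beta)$ negative satisfies $\ell(ws_\beta) < \ell(w)$ \cite[\S5.7]{H2}. For $\beta \in \Phi_\mu^+$ we have $ws_\beta(\mu) = \nu$, so the minimality of $w$ forces $w(\beta)$ to be positive. Hence $w(\Phi_\mu^+) = \Phi_\nu^+$. It follows that $p_\nu(w(\chi)) = p_\mu(\chi)$ and
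\[
w(\lambda + \sigma_\mu) = w(\lambda + 2\rho) - 2\rho_\nu = w \bullet_2 \lambda + \sigma_\nu,
\]
and likewise for $\lambda'$. A representative of $w$ in $G$ gives an isomorphism $\g^\mu \to \g^\nu$ that acts by $w$ on weights and matches the positive systems. Under it, the sum in \eqref{eq:mult} becomes
\[
\sum_{\chi \in \Z\Phi} p_\nu(\chi) \, [M_{w \bullet_2 \lambda + \sigma_\nu + \chi}(\g^\nu) : L_{w \bullet_2 \lambda' + \sigma_\nu}(\g^\nu)].
\]
Since $\g^\nu$ is the Levi factor of a parabolic subalgebra containing $\h \oplus \n$, its simple roots are simple roots of $\g$. Both $\rho$ and $\rho_\nu$ take the value $1$ on their coroots, so $\sigma_\nu = 2\rho - 2\rho_\nu$ is the weight of a one-dimensional $\g^\nu$-module. Tensoring with the dual of this module removes $\sigma_\nu$ from both highest weights and preserves multiplicities. This gives the stated formula, and the sum is finite by Corollary \ref{cor:mult}.
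\end{proof}

\end{document}
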